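\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Pairwise generation without the classification]{On elements pairwise generating the symmetric group of even degree: a short proof without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\omega(S_n)$ be the largest number of permutations of degree $n$ any two of which generate $S_n$, and let $\sigma(S_n)$ be the least number of proper subgroups needed to cover $S_n$. Fumagalli, Garonzi and Mar\'oti showed that, for even $n$, both numbers are asymptotic to $\frac12\binom{n}{n/2}$. Their proof uses the Lov\'asz Local Lemma and the classification of finite simple groups. We give a short proof that uses neither. It shows that every pairwise generating set of $n$-cycles that is maximal under inclusion has the required size.
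\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group that is generated by two elements but not by one. The covering number $\sigma(G)$, introduced by J.H.E.~Cohn \cite{cohn}, is the least number of proper subgroups with union $G$. Call $X\subseteq G$ \emph{pairwise generating} if any two distinct elements of $X$ generate $G$, and write $\omega(G)$ for the largest size of such a set. No two elements of $X$ lie in a common proper subgroup, so $\omega(G)\le\sigma(G)$.

For large odd $n$, the work of A.~Mar\'oti \cite{Maroti} and S.R.~Blackburn \cite{B} gives $\sigma(S_n)=\omega(S_n)=2^{n-1}$. For even $n$, F.~Fumagalli, M.~Garonzi and A.~Mar\'oti \cite[Theorem 1]{FGM} obtained the following result, of which we give a simpler proof.

\begin{teor}\label{asympt}
As $n$ tends to infinity through the even integers,
$$\omega(S_n)\sim\sigma(S_n)\sim\frac12\binom{n}{n/2}.$$
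\end{teor}

Put $N:=\frac12\binom{n}{n/2}$. The proof in \cite{FGM} chooses a random $n$-cycle in each of the $N$ maximal imprimitive subgroups with two blocks. It then applies the Lov\'asz Local Lemma, after estimating probabilities for five families of maximal subgroups. The primitive family is handled by the Classification of Finite Simple Groups (CFSG). Without CFSG, that paper obtains $\omega(S_n)\ge(1-o(1))n$.

Our idea is to prescribe no subgroups at all. A given $n$-cycle fails to generate $S_n$ with a proportion $(1+o(1))/N$ of all $n$-cycles, so a greedy choice cannot stop before $(1-o(1))N$ steps. The imprimitive groups contribute a proportion that can be written down at once, and the primitive groups are covered by the next statement.

\begin{prop}\label{prim}
Let $n$ be a large even integer and let $x\in S_n$ be an $n$-cycle. There are at most $(n-1)!/5^n$ elements $y\in S_n$ such that $\langle x,y\rangle$ is primitive and different from $S_n$.
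\end{prop}

A reader who accepts the two results on primitive groups used in \cite{FGM} needs only the short Section \ref{main}. Indeed, for large $n$ the primitive maximal subgroups of $S_n$ other than $A_n$ form at most $n$ conjugacy classes \cite{LS} and have order at most $4^n$ \cite{PS}. By double counting, $x$ lies in at most $n$ members of each class, so there are at most $n^24^n$ elements $y$ as above.

We prove Proposition \ref{prim} directly, without counting or classifying subgroups. The point is that such a $y$ can be reconstructed, up to a few corrections, after about $2n/\log n$ of its values have been erased. Apart from Stirling's formula, the proof of Theorem \ref{asympt} then rests only on three theorems published between 1892 and 1933, which are stated in Section \ref{tools}.

The greedy step is the simplest case of Tur\'an's theorem. That theorem was applied to $\omega(G)$ by M.W.~Liebeck and A.~Shalev \cite{LS96}, and to whole cosets of $A_n$ in \cite{FGM}. The closest earlier argument is that of Fumagalli, Garonzi and P.~Gheri \cite{FGG} for alternating groups of odd degree. They also count the $n$-cycles that fail to generate with a given one, and then use Haxell's theorem on independent transversals and a consequence of CFSG. Without CFSG, S.~Eberhard \cite{E} bounded the probability that two random permutations generate a primitive group not containing $A_n$ by $\exp(-c\sqrt{n\log n})$. Here a bound of size about $2^{-n}$ is needed, and we know of no earlier proof of Proposition \ref{prim} that avoids CFSG.

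The argument of \cite{FGM} also yields the following inequality. It is not needed for Theorem \ref{asympt}, but we recover it in the last section. We do not treat \cite[Theorem 2]{FGM}, which concerns a different graph.

\begin{prop}\label{exact}
For every large even $n$ we have $\omega(S_n)\ge N$.
\end{prop}

\section{Three classical theorems}\label{tools}

Throughout, $n$ is a large even integer, permutations act on the right on $\Omega=\{1,\ldots,n\}$, and $\log$ is the natural logarithm. We use the following results.

\begin{enumerate}
\item[(i)] (Schur \cite{Schur}; see \cite[Theorem 25.3]{W}.) A primitive group of composite degree $n$ that contains an $n$-cycle is $2$-transitive.
\item[(ii)] (Bochert \cite{Bochert}; see \cite[Section 5.4]{DM}.) If $n$ is large and $H\le S_n$ is $2$-transitive and does not contain $A_n$, then every nonidentity element of $H$ moves at least $n/8$ points.
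\item[(iii)] (Landau \cite{Landau}.) The largest order of an element of $S_k$ is $e^{(1+o(1))\sqrt{k\log k}}$ as $k\to\infty$.
\end{enumerate}

The proof of the next lemma is due to L.~Babai and \'A.~Seress \cite{BS,BS2}.

\begin{lemma}\label{order}
A proper primitive subgroup $H$ of $S_n$ containing an $n$-cycle is $2$-transitive, and its elements have order at most $n^8$.
\end{lemma}

\begin{proof}
An $n$-cycle is odd, so $H$ does not contain $A_n$. Hence (i) and (ii) apply. Let $g\in H$ have order $M=\prod_p q_p$, where $p$ runs over the prime divisors of $M$ and $q_p$ is a power of $p$. The nonidentity element $g^{M/p}$ moves a point $z$ exactly when $q_p$ divides the length of the cycle of $g$ through $z$. For each $z$, the product of these $q_p$ is at most $n$. Taking logarithms and summing over $z$ gives $\frac n8\sum_p\log q_p\le n\log n$, that is, $M\le n^8$.
\end{proof}

\section{Proof of Theorem \ref{asympt}}\label{main}

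For a divisor $d$ of $n$ with $2\le d\le n/2$, a \emph{$d$-partition} is a partition of $\Omega$ into $d$ blocks of equal size. Their number is $P_d=n!/(d!\,(n/d)!^d)$, so that $P_2=N=2^{n+o(n)}$. An $n$-cycle $x$ preserves exactly one $d$-partition, formed by the orbits of $x^d$. By symmetry, each $d$-partition is therefore preserved by exactly $(n-1)!/P_d$ of the $n$-cycles.

\begin{lemma}\label{partitions}
For each fixed $D\ge2$ we have $\sum_{d\ge D}1/P_d\le D^{-n+o(n)}$.
\end{lemma}

\begin{proof}
For fixed $d$, Stirling's formula gives $P_d=d^{\,n+o(n)}$. For arbitrary $d$, write the points in an array with $d$ rows and permute the entries within each column except the first. The rows give distinct $d$-partitions, so $P_d\ge d!^{\,n/d-1}\ge(d/e)^{n/2}$. This is at least $D^n$ once $d\ge eD^2$, and the sum has fewer than $n$ terms.
\end{proof}

Let $x$ and $y$ be $n$-cycles with $\langle x,y\rangle\ne S_n$. Either $y$ preserves the $d$-partition of $x$ for some $d$, or $\langle x,y\rangle$ is primitive. By Proposition \ref{prim} and Lemma \ref{partitions}, for a given $x$ the proportion of such $y$ among all $n$-cycles is at most
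$$q:=\frac1N+\sum_{d\ge3}\frac1{P_d}+\frac1{5^n}\le\frac1N+3^{-n+o(n)}=\frac{1+o(1)}{N}.$$
Let $X$ be a pairwise generating set of $n$-cycles that is maximal under inclusion. Every $n$-cycle, including those in $X$, fails to generate $S_n$ with some member of $X$. Thus $q|X|\ge1$, and $\omega(S_n)\ge(1-o(1))N$.

For the upper bound we argue as in \cite{Maroti}. A permutation with one cycle preserves a $2$-partition, one with two cycles lies in $A_n$, and any other stabilizes a nonempty set of size at most $n/3$. Hence
$$\sigma(S_n)\le N+1+\sum_{1\le i\le n/3}\binom ni\le N+2^{n/3}\sum_{i=0}^n\binom ni2^{-i}\le N+1.9^n=(1+o(1))N.$$
Since $\omega(S_n)\le\sigma(S_n)$, the theorem follows. \qed

\section{Proof of Proposition \ref{prim}}

Fix the $n$-cycle $x$, and let $Y$ be the set of elements $y$ to be counted. Let $k$ be the least integer such that $S_k$ has an element of order greater than $n^8$. By Landau's theorem,
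$$k=o(\log^2n).$$
We let $S_n$ act entrywise on $\Omega^k$. Given $y\in Y$, say that $\beta\in\Omega^{k-1}$ \emph{separates} the points $a$ and $b$ if $(\beta,a)$ and $(\beta,b)$ lie in different orbits of $\langle x,y\rangle$.

Our first lemma shows that the orbits on $\Omega^k$ tell points apart. The idea of distinguishing all pairs by a few random choices goes back to Babai \cite{Babai}.

\begin{lemma}\label{separate}
Let $y\in Y$ and let $a,b$ be distinct points. A uniformly random $\beta\in\Omega^{k-1}$ separates $a$ and $b$ with probability at least $1/(4k)$.
\end{lemma}

\begin{proof}
The group $H=\langle x,y\rangle$ is $2$-transitive, so this probability $\eta$ does not depend on $a$ and $b$. Consequently, resampling one entry of a uniformly random $k$-tuple changes its $H$-orbit with probability at most $\eta$. Resampling the entries one at a time, we see that two independent uniform $k$-tuples lie in different orbits with probability at most $k\eta$.

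Take $\pi\in S_k$ of order greater than $n^8$. Let $\alpha=(a_1,\ldots,a_k)$ be uniformly random and put $\alpha'=(a_{1\pi},\ldots,a_{k\pi})$. Comparing both with an independent uniform tuple shows that they lie in different orbits with probability at most $2k\eta$. On the other hand, the $a_i$ are distinct with probability at least $1/2$. In that case any permutation taking $\alpha$ to $\alpha'$ has order greater than $n^8$, so it is not in $H$, by Lemma \ref{order}. Therefore $2k\eta\ge1/2$.
\end{proof}

Now reveal the values of $y$ along an ordering $z_1,\ldots,z_n$ of $\Omega$, and put $Z_i=\{z_1,\ldots,z_i\}$. For $0\le i\le n$, let $\sim_i$ be the equivalence relation on $\Omega^k$ generated by
$$\alpha\sim_i\alpha x\quad(\alpha\in\Omega^k),\qquad\qquad\alpha\sim_i\alpha y\quad(\alpha\in Z_i^k).$$
It depends only on the set $Z_i$ and the restriction of $y$ to that set, and each of its classes lies in an orbit of $\langle x,y\rangle$. Call $\alpha\in Z_i^k$ \emph{new at step $i$} if $\alpha\not\sim_{i-1}\alpha y$, and let $\nu_i$ be the number of such tuples. The standard doubling argument for merging classes shows that few tuples are new.

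\begin{lemma}\label{new}
For every ordering, $\sum_{i=1}^n\nu_i\le2k^2n^{k-1}\log_2n$.
\end{lemma}

\begin{proof}
Let $D_i$ be the set of tuples whose $\sim_i$-class is at least twice as large as their $\sim_{i-1}$-class. A tuple lies in at most $\log_2(n^k)$ of these sets, so $\sum_i|D_i|\le kn^k\log_2n$. Since $D_i$ is invariant under the $n$-cycle $x$, any given point is an entry of at most $k|D_i|/n$ members of $D_i$.

If $\alpha$ is new at step $i$, then $z_i$ is an entry of $\alpha$ and $z_iy$ is an entry of $\alpha y$. Moreover, the classes of $\alpha$ and $\alpha y$ merge at this step, so one of these two tuples is in $D_i$. Hence $\nu_i\le2k|D_i|/n$, and we sum over $i$.
\end{proof}

Put $t=\lfloor2n/\log n\rfloor$ and $s=\lceil12k\log n\rceil$. Cut the first $s(k-1)=n^{o(1)}$ terms of the ordering into consecutive tuples $\beta_1,\ldots,\beta_s\in\Omega^{k-1}$. Their entries lie in $Z_{n-t}$. Call an index $i>n-t$ \emph{exceptional} if $(\beta_r,z_i)$ is new at step $i$ for some $r$. We say that the ordering is \emph{good} for $y$ if
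\begin{enumerate}
\item[(a)] any two distinct points are separated by some $\beta_r$, and
\item[(b)] at most $\sqrt n$ indices are exceptional.
\end{enumerate}

\begin{lemma}\label{good}
For each $y\in Y$, at least half of all orderings are good.
\end{lemma}

\begin{proof}
Choose the ordering uniformly at random. If the $\beta_r$ were independent and uniform in $\Omega^{k-1}$, then by Lemma \ref{separate} condition (a) would fail with probability at most $n^2(1-\frac1{4k})^s\le1/n$. Their true distribution is obtained by conditioning on all entries being distinct, an event of probability $1-o(1)$. So (a) holds with probability $1-o(1)$.

Fix $r$ and $i>n-t$. The set $Z_{i-1}$ and the point $z_i$ determine which tuples are new at step $i$. Given these, $\beta_r$ is uniform among the tuples with distinct entries in $Z_{i-1}$, and there are at least $(n-t-k)^{k-1}$ of those. Thus $(\beta_r,z_i)$ is new with conditional probability at most $\nu_i/(n-t-k)^{k-1}$. By Lemma \ref{new}, the expected number of exceptional indices is at most
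$$2sk^2(\log_2n)\Big(\frac{n}{n-t-k}\Big)^{k-1}=n^{o(1)}e^{O(k/\log n)}=n^{o(1)},$$
because $k=o(\log^2n)$. By Markov's inequality, (b) holds with probability $1-o(1)$.
\end{proof}

Fix an ordering. To each $y\in Y$ for which it is good, attach a \emph{record} consisting of the restriction of $y$ to $Z_{n-t}$ and the set of pairs $(z_i,z_iy)$ with $i$ exceptional. By (b), there are at most $(n^2+1)^{\sqrt n}\,n!/t!$ records.

We claim that the record determines $y$. Suppose that $y$ and $y'$ have the same record and agree on $Z_{i-1}$. We show that $z_iy=z_iy'$. This is part of the record unless $i>n-t$ and $i$ is exceptional for neither element. In that case, as $y$ and $y'$ define the same relation $\sim_{i-1}$ and $\beta_ry=\beta_ry'$, we have
$$(\beta_ry,\,z_iy)\ \sim_{i-1}\ (\beta_r,\,z_i)\ \sim_{i-1}\ (\beta_ry,\,z_iy')\qquad\text{for all }r.$$
The outer tuples therefore lie in the same orbit of $\langle x,y\rangle$. Applying $y^{-1}$, we find that no $\beta_r$ separates $z_i$ from $z_iy'y^{-1}$. By (a) these points are equal, and the claim follows by induction on $i$.

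Finally, count the pairs formed by an element $y\in Y$ and an ordering that is good for it. Lemma \ref{good} and the claim give
$$|Y|\le2\,(n^2+1)^{\sqrt n}\,\frac{n!}{t!}=n!\,e^{-2n+o(n)},$$
since $\log t!=2n+o(n)$. As $e^2>5$, this is less than $(n-1)!/5^n$ for large $n$. \qed

\section{Proof of Proposition \ref{exact}}

For a $2$-partition $B$, let $C(B)$ be the set of the $(n-1)!/N$ cycles of length $n$ that preserve it. We choose one element from each $C(B)$ in turn.

If $4$ divides $n$, we first shrink these sets. Each $4$-partition refines three $2$-partitions, and each $B$ is refined by the same number $Q$ of $4$-partitions, where $Q\to\infty$. By Hall's marriage theorem we may allot to each $B$ exactly $\lfloor Q/3\rfloor$ of its refinements, with none allotted twice. Allow only those members of $C(B)$ whose $4$-partition is allotted to $B$. By symmetry they make up at least a quarter of $C(B)$. If $4$ does not divide $n$, allow all of $C(B)$.

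An element $x$ chosen earlier shares no $2$-partition or $4$-partition with an allowed member of $C(B)$. If $3$ divides $n$, the $3$-partitions of the members of $C(B)$ are those that cut both blocks of $B$ into equal thirds. There are $3^{n+o(n)}$ of them, and the stabilizer of $B$ permutes them transitively. So $x$ shares its $3$-partition with a proportion at most $3^{-n+o(n)}$ of $C(B)$. By Lemma \ref{partitions} and Proposition \ref{prim}, the $d$-partitions with $d\ge5$ and the primitive groups rule out a further proportion at most $N\,5^{-n+o(n)}$.

There are fewer than $N<2^n$ earlier choices, and together they rule out a proportion at most $(2/3)^{n+o(n)}+(4/5)^{n+o(n)}=o(1)$ of $C(B)$ in these ways. Hence some allowed member of $C(B)$ generates $S_n$ with each of them. \qed

\end{document}
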